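\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}

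\begin{document}
\title[The Kasparov product by a differentiable module]{A short proof of
Kaad's theorem on the unbounded Kasparov product by a differentiable module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaad constructed the product of a differentiable module with an unbounded
modular cycle and proved that it represents the interior Kasparov product. We
give a short proof of this theorem in its original generality, including the
construction of the product and the passage to bounded Kasparov modules. A
spectral cut-off reduces the commutator estimates to the case of an invertible
modular operator, where they follow from two identities for a first order
resolvent. The same kind of resolvent yields the selfadjointness and the
regularity of the product operator in one step.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Kasparov's bivariant $K$-theory, \cite{Kas}, is built around the interior
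product
\[
\hot_B : KK_n(A,B)\times KK_m(B,C)\to KK_{n+m}(A,C).
\]
Baaj and Julg showed that $KK$-classes can be described by unbounded operators,
\cite{BaJu}, and one would like to compute the product by a formula involving
these operators. Such formulae are available when the first factor is
projective in a suitable smooth sense, see \cite{Mes,KaLe:SF,MeRe}.

In \cite{Kaa}, Kaad dispensed with projectivity for a first factor given by a
Hilbert $C^*$-module $X$ on which $A$ acts by compact operators. All that is
required of $X$ is a generating sequence $\{\xi_n\}$ with differentiable inner
products. In exchange, commutators must be replaced by twisted commutators
$Da\De-\De aD$, where $\De$ is a positive operator which need not be
invertible. The resulting objects are called unbounded modular cycles. Given
such a cycle $(Y,D,\Ga)$, the product is formed from the operators
\[
D_\De=\overline{\sum_n T_{\xi_n}DT_{\xi_n}^*}
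\qquad\text{and}\qquad
\De=\sum_n T_{\xi_n}\Ga T_{\xi_n}^*
\]
on $X\hot_BY$, where $T_\xi(y):=\xi\otimes y$. The definitions are given in
Sections \ref{s:cycles} and \ref{s:product}. The purpose of this paper is to
give a simple proof of the following three results,
\cite[Theorems 1.1--1.3]{Kaa}. The first two are needed to state the third.

\begin{thm}\label{t:A}
Let $X$ be a differentiable Hilbert $C^*$-module from $\sA$ to $\sB$ on which
$A$ acts by compact operators, and let $(Y,D,\Ga)$ be an unbounded modular
cycle from $\sB$ to $C$. Then $(X\hot_BY,D_\De,\De)$ is an unbounded modular
cycle from $\sA$ to $C$ of the same parity.
\end{thm}

\begin{thm}\label{t:B}
For every unbounded modular cycle $(Y,D,\Ga)$ from $\sB$ to $C$ of parity $p$,
the bounded transform $F_D:=D(1+D^2)^{-1/2}$ makes $Y$ a Kasparov module, and
hence defines a class $[D]\in KK_p(B,C)$.
\end{thm}

\begin{thm}\label{t:C}
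In the situation of Theorem \ref{t:A}, the operator $F_{D_\De}$ is an
$F_D$-connection. If $A$ is separable and $B$ is $\sigma$-unital, then
\[
[D_\De]=[X]\hot_B[D]\quad\text{in }KK_p(A,C).
\]
\end{thm}

Most of the work in \cite{Kaa} goes into Theorems \ref{t:B} and \ref{t:C}. The
tool is the modular transform, an integral involving the second order
resolvents $(1+\la\De^2+D^2)^{-1}$. It is compared with $F_D$ by expanding
these resolvents in a power series and reordering the terms. Since $\De$ may
have zero in its spectrum, the errors call for a long sequence of weighted
estimates, and each of the two theorems then needs further estimates of its
own.

We keep Kaad's idea of multiplying the spectral parameter by the modular
operator, but we make three changes. First, compactness survives norm limits,
so we may cut away the spectrum of $\De$ near zero and replace $\De$ by an
invertible operator $k$. No estimate has to be uniform in the cut-off. Second,
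we use the first order resolvent $(D+i\la k)^{-1}$, and we compare its integral
with $F_D$ by differentiating along the segment from $1$ to $k$. This produces
a single error term, of norm $O(\la^{-2})$. Third, the connection condition is
a commutator condition on a direct sum. Theorems \ref{t:B} and \ref{t:C} thus
both follow from one statement, Theorem \ref{t:comm}.

In Theorem \ref{t:A} the main point is that $D_\De$ is selfadjoint and regular.
Kaad first proves selfadjointness and then identifies the localizations of
$D_\De$ in order to apply the local-global principle of \cite{Pie,KaLe:LG}. We
show directly that $D_\De\pm i$ are surjective. The remaining verifications in
Theorem \ref{t:A} follow \cite{Kaa} in substance and are included for
completeness.

Two other papers are close to ours. Masters and Rennie, \cite{MaRe}, use
estimates for fractional powers to show that the bounded transform is stable
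under perturbations $D\mapsto\mu D\mu^*$ with $\mu$ invertible, in the wider
setting of higher order cycles. They also treat singular conformal factors by
means of abstract open covers, and they obtain bounded transforms for examples
of the twisted spectral triples of \cite{CoMo} without Lipschitz regularity.
Our Proposition \ref{p:compare} is a version of their stability theorem with an
elementary proof, see Remark \ref{r:conformal}. Kaad and van Suijlekom,
\cite{KaSu}, prove that $xDx^*$ is essentially selfadjoint and regular by a
dense range argument at a large imaginary parameter. They assume a bounded
straight commutator $[D,x]$ and use a regularity result derived from the
local-global principle.

No result of \cite{Kaa}, \cite{MaRe} or \cite{KaSu} is used below. We rely only
on the basic theory of Hilbert $C^*$-modules, \cite{Lan}, and on the
description of the Kasparov product due to Connes and Skandalis, \cite{CoSk}.

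\section{Preliminaries on unbounded operators}
Let $X$ be a Hilbert $C^*$-module. We write $\sL(X)$ and $\sK(X)$ for the
adjointable and the compact operators. An adjointable operator $T$ between two
modules is compact as soon as $T^*T$ or $TT^*$ is. For a positive operator
$\De\in\sL(X)$ we put
\[
u_n(\De):=\De(\De+1/n)^{-1},\qquad n\in\nn .
\]

Let $D:\sD(D)\to X$ be closed, densely defined and symmetric. It is selfadjoint
and regular if and only if $D\pm i$ are surjective, see \cite[Chapter 9]{Lan}.
In this case $(D+i)^{-1}$ and $(D-i)^{-1}$ differ by a unitary which commutes
with both, so the sign is irrelevant in statements about compactness. We let
$\Lip(D)$ consist of those $a\in\sL(X)$ which preserve $\sD(D)$ and for which
$[D,a]$ extends to an element of $\sL(X)$, again denoted by $[D,a]$. The first
lemma is classical, compare \cite[Section 3.2]{BrRo}.

\begin{lemma}\label{l:smooth}
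If $a\in\Lip(D)$ is selfadjoint and $f$ is smooth near the spectrum of $a$,
then $f(a)\in\Lip(D)$.
\end{lemma}
\begin{proof}
Since $D$ is closed, $\Lip(D)$ is a unital Banach algebra with norm
$\|a\|+\|[D,a]\|$. The formula
$[D,e^{ita}]=it\int_0^1e^{ista}[D,a]e^{i(1-s)ta}\,ds$ shows that $e^{ita}$ has
norm at most $1+|t|\,\|[D,a]\|$ in this algebra. We may assume that
$f\in C_c^\infty(\rr)$, and then the Fourier integral
$f(a)=\frac1{2\pi}\int\widehat f(t)e^{ita}\,dt$ converges in $\Lip(D)$.
\end{proof}

For the rest of this section $D$ is selfadjoint and regular.

\begin{lemma}\label{l:res}
Let $k\in\sL(X)$ be positive and invertible and let $\la\in\rr\setminus\{0\}$.
Then $D+i\la k:\sD(D)\to X$ is bijective, its inverse $R$ belongs to
$\sL(X)(D+i)^{-1}$, and $\|k^{1/2}Rk^{1/2}\|\le|\la|^{-1}$.
\end{lemma}
\begin{proof}
Put $c:=\|k\|$ and $R_0:=(D+i\la c)^{-1}\in\sL(X)(D+i)^{-1}$. Since
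$\|c-k\|<c$, the Neumann series $R=\sum_{n\ge0}(i\la R_0(c-k))^nR_0$ converges
and inverts $D+i\la k$. For $x=Rk^{1/2}y$, the imaginary part of
$\inn{x,k^{1/2}y}=\inn{x,(D+i\la k)x}$ is $\la\inn{x,kx}$. Hence
$|\la|\,\|k^{1/2}x\|^2\le\|k^{1/2}x\|\,\|y\|$.
\end{proof}

Finally, for $a\in\Lip(D)$ we have
$(D+i)^{-1}a=\big(a-(D+i)^{-1}[D,a]\big)(D+i)^{-1}$. For an adjointable
operator $T$ with values in $X$, it follows that
\begin{equation}\label{eq:lipcpt}
(D+i)^{-1}T\text{ is compact}\quad\Longrightarrow\quad
(D+i)^{-1}aT\text{ is compact}.
\end{equation}

\section{Unbounded modular cycles and differentiable modules}\label{s:cycles}
This section recalls the definitions of \cite[Sections 2--4]{Kaa}. The
$*$-algebra $\sA$ carries a $C^*$-norm, with completion $A$, and an operator
space norm $\|\cdot\|_1$, with completion $A_1$. The identity of $\sA$ is
assumed to extend to a completely bounded injection $A_1\to A$. The same
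conventions apply to $\sB$, while $C$ is an arbitrary $C^*$-algebra. For an
operator space $V$, we let $K(V)$ be the completion of the finite matrices over
$V$. Its matrix norms come from the identifications $M_m(M_n(V))=M_{mn}(V)$.

\subsection{Unbounded modular cycles}
Let $D$ be a closed densely defined symmetric operator on a Hilbert
$C^*$-module $Y$ and let $\Ga\in\sL(Y)$ be positive. We say that $T\in\sL(Y)$
has a \emph{bounded twisted commutator} with respect to $(D,\Ga)$ when $T\Ga$
preserves $\sD(D)$ and
\[
DT\Ga-\Ga TD:\sD(D)\to Y
\]
extends to an operator $d_\Ga(T)\in\sL(Y)$. For $T=1$ this means that
$\Ga\in\Lip(D)$. We call $T$ \emph{differentiable} when moreover
$\|d_\Ga(T)\|_\Ga<\infty$, where
\[
\|S\|_\Ga:=\sup_{0<\ep\le1}\big\|(\Ga+\ep)^{-1/2}S(\Ga+\ep)^{-1/2}\big\| .
\]
We use the same notation for matrices over $\sL(Y)$, with $D$ and $\Ga$ acting
diagonally.

\begin{dfn}\label{d:cycle}
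An \emph{unbounded modular cycle} $(Y,D,\Ga)$ from $\sB$ to $C$ consists of a
countably generated Hilbert $C^*$-module $Y$ over $C$ with a $*$-homomorphism
$\pi_B:B\to\sL(Y)$, a selfadjoint regular operator $D$ on $Y$, and a positive
operator $\Ga\in\sL(Y)$ with dense image, such that:
\begin{enumerate}
\item $\pi_B(b)(D+i)^{-1}$ is compact for all $b\in B$;
\item $\pi_B(b)+\la$ has a bounded twisted commutator for all $b\in\sB$,
$\la\in\cc$;
\item the operators in (2) are differentiable, and there is a constant $c$ with
$\|d_\Ga(\pi_B(b))\|_\Ga\le c\|b\|_1$ for all $m\in\nn$ and $b\in M_m(\sB)$;
\item $\pi_B(b)u_n(\Ga)\to\pi_B(b)$ in norm for all $b\in B$.
\end{enumerate}
The cycle is \emph{even} ($p=0$) when $Y$ is given a grading operator $\gamma$
which commutes with $\pi_B(B)$ and $\Ga$ and anticommutes with $D$. Otherwise
it is \emph{odd} ($p=1$).
\end{dfn}

\subsection{Stabilization}
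Given such a cycle, let $\wt D$ and $\wt\Ga$ be the diagonal operators on
$\wt Y:=\ell^2(\nn,Y)$ and let $\wt\pi_B:K(B)\to\sL(\wt Y)$ be the action by
matrices. Then $\wt D$ is selfadjoint and regular, and
$\wt\Ga\in\Lip(\wt D)$ is positive with dense image. We suppress the map
$K(B_1)\to K(B)$.

\begin{lemma}\label{l:stab}
The triple $(\wt Y,\wt D,\wt\Ga)$ satisfies conditions (1) and (4) for all
$b\in K(B)$. For $b\in M_m(K(B_1))$, the operator $\wt\pi_B(b)$ is
differentiable and $\|d_{\wt\Ga}(\wt\pi_B(b))\|_{\wt\Ga}\le c\|b\|_1$.
\end{lemma}
\begin{proof}
For finite matrices over $\sB$ these claims are contained in Definition
\ref{d:cycle}. Conditions (1) and (4) pass to norm limits. Suppose that finite
matrices $b_j$ over $\sB$ converge to $b$ in $\|\cdot\|_1$. Then
$\wt\pi_B(b_j)\to\wt\pi_B(b)$, and the twisted commutators form a Cauchy
sequence in norm because $\|S\|\le(1+\|\Ga\|)\|S\|_{\wt\Ga}$. Since $\wt D$ is
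closed, $\wt\pi_B(b)$ has a bounded twisted commutator, equal to their limit.
The inequality passes to the limit for each fixed $\ep$.
\end{proof}

\subsection{Differentiable Hilbert $C^*$-modules}
\begin{dfn}\label{d:module}
A Hilbert $C^*$-module $X$ over $B$ with a $*$-homomorphism
$\pi_A:A\to\sL(X)$ is \emph{differentiable} from $\sA$ to $\sB$ when it has a
sequence $\{\xi_n\}$ such that:
\begin{enumerate}
\item the elements $\xi_nb$, with $n\in\nn$ and $b\in B$, span a dense subspace
of $X$;
\item $\inn{\xi_n,(\pi_A(a)+\la)\xi_m}\in\sB$ for all $a\in\sA$, $\la\in\cc$
and $n,m\in\nn$;
\item the matrices $\big(\inn{\xi_n,(\pi_A(a)+\la)\xi_m}\big)_{n,m\le N}$
converge in $K(B_1)$ as $N\to\infty$, with limit denoted by $\tau(a,\la)$;
\item the map $\tau:=\tau(\cdot,0):\sA\to K(B_1)$ is completely bounded for
$\|\cdot\|_1$.
\end{enumerate}
\end{dfn}

\section{The modular lift}\label{s:lift}
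In this section $E$ and $Y$ are Hilbert $C^*$-modules over one $C^*$-algebra,
$D$ is selfadjoint and regular on $Y$, and $\Ga\in\sL(Y)$ is positive with
dense image. We fix an adjointable operator $\Phi:E\to Y$ and put
\[
G:=\Phi\Phi^*,\qquad \De:=\Phi^*\Ga\Phi .
\]
We assume that $\Phi^*$ has dense image and that $G$ is differentiable with
respect to $(D,\Ga)$.

The $C^*$-identity gives
\begin{equation}\label{eq:approx}
\|\Ga^{1/2}\Phi(1-u_n(\De))\|=\|\De^{1/2}(1-u_n(\De))\|\to0 .
\end{equation}
Since $\Phi^*\Ga^{1/2}$ has dense image, it follows that $u_n(\De)\to1$
pointwise and that $\De$ has dense image. The symmetric operator $\Phi^*D\Phi$
is defined on $\sD(D\Phi)=\{x\in E\mid\Phi x\in\sD(D)\}$, which contains the
dense submodule $\Phi^*\Ga(\sD(D))$. Its closure $D_\De$ is called the
\emph{modular lift} of $D$.
\medskip

\emph{Our aim is to prove that $D_\De$ is selfadjoint and regular, and that it
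inherits the compactness properties of $D$.}

\begin{lemma}\label{l:transport}
Let $T\in\sL(E)$ and suppose that $T':=\Phi T\Phi^*$ is differentiable with
respect to $(D,\Ga)$. Then $\Phi T\De$ maps $\sD(D_\De)$ into $\sD(D)$, and
\begin{equation}\label{eq:inter}
D\Phi T\De-\Ga\Phi TD_\De=d_\Ga(T')\Phi\qquad\text{on }\sD(D_\De).
\end{equation}
Moreover, $T$ is differentiable with respect to $(D_\De,\De)$, with
\[
d_\De(T)=\Phi^*d_\Ga(T')\Phi\qquad\text{and}\qquad
\|d_\De(T)\|_\De\le\|d_\Ga(T')\|_\Ga .
\]
The same holds for matrices over $\sL(E)$.
\end{lemma}
\begin{proof}
Since $\Phi T\De=T'\Ga\Phi$, the first claim holds on the core $\sD(D\Phi)$ by
the definition of $d_\Ga(T')$. It extends to $\sD(D_\De)$ because $D$ is
closed. Applying $\Phi^*$ gives the formula for $d_\De(T)$. Given
$\ep\in(0,1]$, choose $\delta\in(0,1]$ with $\delta\|\Phi\|^2\le\ep$. Then
$(\Ga+\delta)^{1/2}\Phi(\De+\ep)^{-1/2}$ is a contraction, and this gives the
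inequality. For matrices, replace $E$ and $Y$ by $E^m$ and $Y^m$.
\end{proof}

\subsection{Selfadjointness and regularity}
When $\Phi$ is invertible, we have
$\Phi^*D\Phi+i\mu=\Phi^*(D+i\mu G^{-1})\Phi$ and Lemma \ref{l:res} applies. In
general we replace $G^{-1}$ by $(G+\ep)^{-1}$.

\begin{thm}\label{t:lift}
The modular lift $D_\De$ is selfadjoint and regular.
\end{thm}
\begin{proof}
By Lemma \ref{l:transport} with $T=1$, we have $\De\in\Lip(D_\De)$, and
$e:=[D_\De,\De]=\Phi^*d_\Ga(G)\Phi$ satisfies $\|e\|_\De<\infty$. Fix
$\mu=\pm(2\|e\|_\De+1)$. The closed operator $D_\De+i\mu$ is bounded below by
$|\mu|$, so its image is closed. Let $q$ be the quotient map from the Banach
space $E$ onto its quotient by this image. We shall show that $\|q\|\le1/2$.

Let $y\in Y$ and put $z:=\Phi^*y$. For $\ep>0$, use Lemma \ref{l:res} to define
\[
\eta:=\big(D+i\mu(G+\ep)^{-1}\big)^{-1}y,\qquad
w:=(G+\ep)^{-1}\eta,\qquad v:=\Phi^*w .
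\]
The estimate in that lemma gives
$\|(G+\ep)^{1/2}w\|\le|\mu|^{-1}\|(G+\ep)^{1/2}y\|$, that is,
\[
\|\inn{v,v}+\ep\inn{w,w}\|\le\mu^{-2}\|\inn{z,z}+\ep\inn{y,y}\| .
\]
Write $o(1)$ for terms which tend to zero in norm as $\ep\to0$. We obtain
$\|v\|\le|\mu|^{-1}\|z\|+o(1)$ and $\ep w=o(1)$, and therefore
$\eta=\Phi v+o(1)$.

The vector $x:=\Phi^*\Ga\eta=\De v+o(1)$ lies in $\sD(D\Phi)$. Since
$D\eta=y-i\mu w$,
\[
D_\De x=\Phi^*\big(\Ga GD+d_\Ga(G)\big)\eta=\De(z-i\mu v)+ev+o(1),
\]
so that $(D_\De+i\mu)x=\De z+ev+o(1)$. Now fix $n\in\nn$. By Lemma
\ref{l:smooth}, the operator $r:=(\De+1/n)^{-1}$ lies in $\Lip(D_\De)$, and
$[D_\De,r]=-rer$. Thus
\[
(D_\De+i\mu)rx=r\De z+rev-rer\De v+o(1)=u_n(\De)z+\tfrac1n\,rerv+o(1).
\]
Since $\frac1n\|rer\|\le\|r^{1/2}er^{1/2}\|\le\|e\|_\De$, letting $\ep\to0$
gives $\|q(u_n(\De)z)\|\le\frac12\|z\|$. Letting $n\to\infty$ and using that
$\Phi^*$ has dense image, we get $\|q\|\le1/2$.

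A non-zero quotient map has norm one, so $D_\De+i\mu$ is surjective for both
signs of $\mu$. Its inverse has norm at most $|\mu|^{-1}\le1$, and a Neumann
series shows that $D_\De\pm i$ are surjective as well.
\end{proof}

\subsection{Compactness of resolvents}
\begin{prop}\label{p:compact}
Suppose in addition that $\Ga\in\Lip(D)$, that $G(D+i)^{-1}$ is compact, and
that $Gu_n(\Ga)\to G$ in norm. Then:
\begin{enumerate}
\item $(D+i)^{-1}\Phi$ is compact and $u_n(\Ga)\Phi\to\Phi$ in norm;
\item $\Phi(D_\De+i)^{-1}$ is compact and $\Phi u_n(\De)\to\Phi$ in norm.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows from $(S\Phi)(S\Phi)^*=SGS^*$, with $S=(D+i)^{-1}$ and with
$S=1-u_n(\Ga)$. In particular, $\Phi$ is a norm limit of left multiples of
$\Ga^{1/2}\Phi$, so \eqref{eq:approx} gives $\Phi u_n(\De)\to\Phi$.

Put $Q:=(D_\De+i)^{-1}$. By \eqref{eq:inter} with $T=1$, the operator
$W:=(D+i)\Phi\De Q$ is adjointable. Hence
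\[
(\De Q)^*(\De Q)=Q^*\Phi^*\Ga(D+i)^{-1}W
\]
is compact by (1) and \eqref{eq:lipcpt}. So $\De Q$ is compact, and so is
$\Phi Q=\lim_n\Phi u_n(\De)Q$.
\end{proof}

\section{The unbounded Kasparov product}\label{s:product}
In this section $X$ and $(Y,D,\Ga)$ are as in Theorem \ref{t:A}, and
$\{\xi_n\}$ is as in Definition \ref{d:module}. We put $E:=X\hot_BY$ and
$\pi_E(a):=\pi_A(a)\otimes1$. The operator $T_\xi:Y\to E$ has norm at most
$\|\xi\|$ and adjoint $T_\xi^*(x\otimes y)=\pi_B(\inn{\xi,x})y$. Define
\[
\Phi:E\to\wt Y,\qquad \Phi(z):=(T_{\xi_n}^*z)_{n\in\nn}.
\]
The part of this column with indices $N<n\le M$ has squared norm at most
$\|(\inn{\xi_n,\xi_m})_{N<n,m\le M}\|$, which tends to zero as $N\to\infty$ by
Definition \ref{d:module}(3). So $\Phi$ is a norm limit of adjointable
operators. The image of $\Phi^*$ contains every $\xi_nb\otimes y$ and is
therefore dense. Comparing matrix entries, we find
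\begin{equation}\label{eq:tau}
\Phi(\pi_E(a)+\la)\Phi^*=\wt\pi_B(\tau(a,\la)),\qquad a\in\sA,\ \la\in\cc .
\end{equation}
In particular $G=\wt\pi_B(\tau(0,1))$. By Lemma \ref{l:stab}, all the
hypotheses of Section \ref{s:lift}, including those of Proposition
\ref{p:compact}, hold for $\Phi$, $\wt D$ and $\wt\Ga$. The operators in
Theorem \ref{t:A} are by definition
\[
D_\De:=\overline{\Phi^*\wt D\Phi}\qquad\text{and}\qquad\De:=\Phi^*\wt\Ga\Phi .
\]

\begin{proof}[Proof of Theorem \ref{t:A}]
The module $E$ is countably generated, because $\wt Y$ is and $\Phi^*$ has
dense image. By Section \ref{s:lift}, $D_\De$ is selfadjoint and regular and
$\De$ is positive with dense image. In the even case $\Phi$ intertwines
$1\otimes\gamma$ with the diagonal grading, so $D_\De$ is odd, while $\De$ and
$\pi_E(a)$ are even.

Conditions (2) and (3) of Definition \ref{d:cycle} follow from \eqref{eq:tau}
and Lemmas \ref{l:stab} and \ref{l:transport}. Indeed, $\pi_E(a)+\la$ is
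differentiable, and for $a\in M_m(\sA)$ we have
\[
\|d_\De(\pi_E(a))\|_\De\le\|d_{\wt\Ga}(\wt\pi_B(\tau(a)))\|_{\wt\Ga}
\le c\,\|\tau\|_{\mathrm{cb}}\|a\|_1 .
\]

The rank one operators $\theta_{x,\xi_n}=x\inn{\xi_n,\cdot\,}$ span a dense
subspace of $\sK(X)$, and $\theta_{x,\xi_n}\otimes1=T_xT_{\xi_n}^*$ is a left
multiple of $\Phi$. Since $\pi_A(a)$ is compact for $a\in A$, the operator
$\pi_E(a)$ is thus a norm limit of left multiples of $\Phi$. Conditions (1) and
(4) now follow from Proposition \ref{p:compact}(2).
\end{proof}

\section{A first order modular transform}\label{s:transform}
In this section $D$ is a selfadjoint regular operator on an arbitrary Hilbert
$C^*$-module $X$.
\medskip

\emph{Our aim is to pass from bounded twisted commutators with $D$ to compact
commutators with $F_D$.}
\medskip

Let $J$ be the norm closure of $\sL(X)(D+i)^{-1}$. This is a left ideal in
$\sL(X)$ with $JF_D\subseteq J$. It contains $f(D)$ for all $f\in C_0(\rr)$, as
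well as the resolvents of Lemma \ref{l:res}. It also contains $\sK(X)$, since
$\theta_{x,y}=\theta_{x,(D-i)y}(D+i)^{-1}$ for $y\in\sD(D)$.

\subsection{Comparison with the bounded transform}
\begin{prop}\label{p:compare}
Let $k\in\Lip(D)$ be positive and invertible in $\sL(X)$. As $N\to\infty$, the
operators
\[
M_N:=\frac1\pi\int_{1\le|\la|\le N}k(D+i\la k)^{-1}\,d\la
\]
converge pointwise to an operator $M\in F_D+J$.
\end{prop}
\begin{proof}
Put $h:=k-1$. For $s\in[0,1]$ and $|\la|\ge1$, put
\[
k_s:=1+sh,\qquad R=R(s,\la):=(D+i\la k_s)^{-1}\in J .
\]
By Lemma \ref{l:res}, $\la R$ is uniformly bounded. By the resolvent identity,
$R$ is continuously differentiable in norm, with $\partial_sR=-i\la RhR$ and
$\partial_\la R=-iRk_sR$. Since $hRk_s-k_sRh=[h,R]=R[D,k]R$, we obtain
\begin{equation}\label{eq:key}
\partial_s(k_sR)-\partial_\la(\la hR)
=i\la\,(hRk_s-k_sRh)R=i\la\,R[D,k]R^2 .
\end{equation}
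We integrate this over $0\le s\le1$ and $1\le|\la|\le N$. At $s=0$ we use that
$\int_{1\le|\la|\le N}(t+i\la)^{-1}d\la=2\arctan(t)-2\arctan(t/N)$ for real
$t$. The result is
\[
\begin{split}
\pi M_N={}&2\arctan(D)-B_1
+\int_{1\le|\la|\le N}\int_0^1i\la\,R[D,k]R^2\,ds\,d\la\\
&+B_N-2\arctan(D/N),
\end{split}
\]
where $B_N:=h\int_0^1\big[\la R(s,\la)\big]_{\la=-N}^{\la=N}\,ds$.

In the first line, $2\arctan(D)-\pi F_D$ is a $C_0$-function of $D$, the term
$B_1$ lies in $J$, and the integrand lies in $J$ and has norm $O(\la^{-2})$. So
the first line converges in norm to an element of $\pi F_D+J$.

The second line tends to zero pointwise. Indeed, for $\xi\in\sD(D)$ we have
\[
\|\arctan(D/N)\xi\|\le\|D\xi\|/N\qquad\text{and}\qquad
i\la Rk_s\xi=\xi-RD\xi .
\]
By density and uniform boundedness, $\arctan(D/N)\to0$ pointwise, and
$i\la R(s,\la)$ has the same pointwise limit $k_s^{-1}$ for $\la\to\infty$ and
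for $\la\to-\infty$. Dominated convergence in $s$ then gives $B_N\to0$
pointwise.
\end{proof}

\begin{remark}\label{r:conformal}
The operator $M$ takes the place of the modular transform of
\cite[Section 8]{Kaa}. It equals
$\frac2\pi k^{1/2}\arctan(k^{-1/2}Dk^{-1/2})k^{-1/2}$, which explains the
relation to the conformal perturbations of \cite{MaRe}. We shall not need this
formula.
\end{remark}

\subsection{Compactness of commutators}
\begin{thm}\label{t:comm}
Let $\De\in\Lip(D)$ be positive and let $T\in\sL(X)$. Suppose that:
\begin{enumerate}
\item $T$ has a bounded twisted commutator with respect to $(D,\De)$;
\item $(D+i)^{-1}T$ and $(D+i)^{-1}T^*$ are compact;
\item $u_n(\De)T\to T$ and $Tu_n(\De)\to T$ in norm.
\end{enumerate}
Then $[F_D,T]$ is compact.
\end{thm}
\begin{proof}
Suppose first that $k:=\De$ is invertible, and put $R:=(D+i\la k)^{-1}$. Adding
$i\la k$ to $D$ does not change the twisted commutator:
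\[
(D+i\la k)Tk-kT(D+i\la k)=d_k(T)\qquad\text{on }\sD(D).
\]
Hence $TkR-RkT=Rd_k(T)R$. Together with $[k,R]=R[D,k]R$, this gives
\begin{equation}\label{eq:comm}
[kR,T]=R[D,k]RT-Rd_k(T)R .
\end{equation}
By (2), both $JT$ and $JT^*$ are contained in $\sK(X)\subseteq J$. So the right
hand side of \eqref{eq:comm} lies in $J$, and it has norm $O(\la^{-2})$.
Integrating, we get $[M,T]\in J$, with $M$ as in Proposition \ref{p:compare}.
Since $F_D-M\in J$, it follows that $Z:=[F_D,T]\in J$. But then
\[
ZZ^*=(ZT^*)F_D-(ZF_D)T^*
\]
is compact, and so is $Z$.

In the general case, let $n\in\nn$ and choose smooth functions
$f_n:\rr\to[0,1]$ and $g_n:\rr\to(0,\infty)$ with
\[
f_n(t)=0\ \text{ for }t\le\tfrac1n,\qquad
f_n(t)=1\ \text{ for }t\ge\tfrac2n,\qquad
g_n(t)=t\ \text{ for }t\ge\tfrac1n .
\]
By Lemma \ref{l:smooth}, $f:=f_n(\De)$ and $k:=g_n(\De)$ lie in $\Lip(D)$.
Moreover, $k$ is positive and invertible and $fk=kf=f\De$. Thus
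$(fTf)k=fT\De f$ preserves $\sD(D)$, and $fTf$ has a bounded twisted commutator
with respect to $(D,k)$, namely
\[
d_k(fTf)=[D,f]T\De f+f\,d_\De(T)f+f\De T[D,f].
\]
By \eqref{eq:lipcpt}, $fTf$ also satisfies (2). The first part of the proof
used only (1) and (2), so $[F_D,fTf]$ is compact. Finally,
$f_n(\De)u_m(\De)\to u_m(\De)$ in norm for each fixed $m$. Hence (3) implies
that $f_n(\De)Tf_n(\De)\to T$ in norm, and $[F_D,T]$ is compact.
\end{proof}

\section{The Kasparov module of an unbounded modular cycle}
Let $(Y,D,\Ga)$ be an unbounded modular cycle from $\sB$ to $C$.

\begin{proof}[Proof of Theorem \ref{t:B}]
The operator $F_D$ is selfadjoint, and it is odd in the even case. The operator
$\pi_B(b)(1-F_D^2)=\pi_B(b)(1+D^2)^{-1}$ is compact for all $b\in B$. For
$b\in\sB$, conditions (1), (2) and (4) of Definition \ref{d:cycle}, applied to
$b$ and $b^*$, show that $\Ga\in\Lip(D)$ and that $T=\pi_B(b)$ satisfies the
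hypotheses of Theorem \ref{t:comm} for $(D,\Ga)$. So $[F_D,\pi_B(b)]$ is
compact for $b\in\sB$, and by density for all $b\in B$.
\end{proof}

\begin{remark}
This proof does not use condition (3) of Definition \ref{d:cycle}, so Theorem
\ref{t:B} remains true without it.
\end{remark}

\section{Relation to the bounded Kasparov product}
We return to the setting of Section \ref{s:product}. By Theorems \ref{t:A} and
\ref{t:B}, both $(Y,F_D)$ and $(E,F_{D_\De})$ are Kasparov modules. Since $A$
acts on $X$ by compact operators, $(X,0)$ is a trivially graded Kasparov
module, and its class is $[X]\in KK_0(A,B)$. As $F_D$ and $F_{D_\De}$ are
selfadjoint, $F_{D_\De}$ is an \emph{$F_D$-connection} precisely when
\begin{equation}\label{eq:conn}
F_DT_\xi^*-T_\xi^*F_{D_\De}:E\to Y\quad\text{is compact}
\end{equation}
for all $\xi\in X$.

We use the following result of Connes and Skandalis, \cite[Theorem A.3]{CoSk},
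see also \cite[Section 18.4]{Bla}. Let $A$ be separable and $B$ be
$\sigma$-unital. A Kasparov module $(X\hot_BY,F)$ represents the product of the
Kasparov modules $(X,F_1)$ and $(Y,F_2)$ if $F$ is an $F_2$-connection and, for
all $a\in A$, the operator $\pi_E(a)[F_1\otimes1,F]\pi_E(a)^*$ (with the graded
commutator) is positive modulo compact operators. The odd case is included by
tensoring with the Clifford algebra $\cc_1$. For us $F_1=0$, so only
\eqref{eq:conn} has to be checked.

\begin{proof}[Proof of Theorem \ref{t:C}]
We apply Theorem \ref{t:comm} on $\wt Y\oplus E$, with
\[
\begin{pmatrix}\wt D&0\\0&D_\De\end{pmatrix},\qquad
\begin{pmatrix}\wt\Ga&0\\0&\De\end{pmatrix},\qquad
\begin{pmatrix}0&\Phi\\0&0\end{pmatrix}
\]
in the roles of $D$, $\De$ and $T$. We know that $\wt\Ga\in\Lip(\wt D)$ and
$\De\in\Lip(D_\De)$. Hypothesis (1) is the identity
$\wt D\Phi\De-\wt\Ga\Phi D_\De=d_{\wt\Ga}(G)\Phi$ from Lemma
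\ref{l:transport}, and hypotheses (2) and (3) are Proposition \ref{p:compact}.
We conclude that
\[
F_{\wt D}\Phi-\Phi F_{D_\De}:E\to\wt Y
\]
is compact. Its $n$-th coordinate gives \eqref{eq:conn} for $\xi=\xi_n$. Since
$T_{\xi_nb}^*=\pi_B(b^*)T_{\xi_n}^*$ and $[F_D,\pi_B(b^*)]$ is compact,
\eqref{eq:conn} also holds for $\xi=\xi_nb$ with $b\in B$. These elements span
a dense subspace of $X$, so \eqref{eq:conn} holds for all $\xi\in X$.
\end{proof}

\end{document}
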